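\documentclass[11pt,letterpaper]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Roman{section}.\alph{subsection}}
\makeatletter
\renewcommand{\l@section}{\@dottedtocline{1}{1.5em}{2.6em}}
\makeatother
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\FF}{\mathscr{F}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Diam}{Diam}
\DeclareMathOperator{\graph}{graph}

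\title{\scshape Lagrangians with Riemannian bounds:\\ a short proof of compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Chass\'e proved that, on a space of exact or monotone Lagrangian submanifolds with uniform Riemannian bounds, the Hofer, spectral, and shadow metrics define the same topology and the same compact completion. We give a short proof starting from the definitions. It rests on two Taylor estimates in a family of Darboux charts, which compare any two nearby Lagrangians with constants depending only on the bounds. It needs no compactness theorem for submanifolds, no smoothing of limits, and no Riemannian monotonicity lemma. The finiteness of the number of Hamiltonian isotopy classes follows as well.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

In~\cite{Cha24}, Chass\'e studies the space $\LL^\star_k$ of Lagrangian submanifolds of $(M,\omega)$ which are ``geometrically bounded by $k$''. These lie in a fixed compact set, their second fundamental form is bounded, and their intrinsic distance is controlled at small scales by the ambient one. The symbol $\star$ records that they are either exact ($\star=e$), or $\rho$-monotone and bounding enough disks ($\star=m(\rho)$).

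The standing hypothesis of that paper on the metric $d$ is that it be of Chekanov type and dominated by the Lagrangian Hofer metric. We call such metrics \emph{admissible} and recall the definitions in Subsection~\ref{ss:def}. The examples listed in~\cite{Cha24} are
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item the Lagrangian Hofer metric $d_H$;
\item the spectral metric $\gamma$ and its variant $\gamma_{\mathrm{ext}}$~\cite{KS};
\item the shadow metrics~\cite{BCS}, and any other weighted fragmentation metric meeting the hypothesis.
\end{enumerate}
Our purpose is to give a short proof of the main theorem of~\cite{Cha24} under the same hypotheses. Below, $\delta_H$ is the Hausdorff metric.

\begin{thm}\label{thm:A}
All admissible metrics on $\LL^\star_k$ are uniformly equivalent to $\delta_H$. They therefore induce the same topology, and their completions are all homeomorphic to the Hausdorff closure of $\LL^\star_k$, which is compact.
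\end{thm}

The second theorem of that paper comes out of the same argument.

\begin{thm}\label{thm:B}
Only finitely many Hamiltonian isotopy classes meet $\LL^\star_k$. For each admissible $d$, there is $A>0$ such that any $L,L'\in\LL^\star_k$ with $d(L,L')<A$ are Hamiltonian isotopic.
\end{thm}

The original proof builds on two earlier papers. The first~\cite{Cha23} bounds $\delta_H$ in terms of $d$. It uses a monotonicity lemma with uniform constants, derived from an isoperimetric inequality and an injectivity radius estimate of Groman and Solomon~\cite{GS}. The second~\cite{Cha22} bounds $d$ in terms of $\delta_H$ near a \emph{fixed smooth} Lagrangian. It uses Shen's compactness theorem for immersions~\cite{Shen} and the theorem of Abouzaid and Kragh~\cite{AK}. Since Hausdorff limits need not be smooth, \cite{Cha24} must then perturb each Cauchy sequence into one with a smooth limit.

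We use none of these results. We show directly that
\begin{equation}\label{eq:intro}
d_H(L,L')\leq 6\Diam(L)\,\delta_H(L,L')
\end{equation}
as soon as $\delta_H(L,L')$ is below a threshold which is \emph{the same for all pairs} in $\LL^\star_k$. The regularity of limits then plays no role.

The natural route to \eqref{eq:intro} is a Weinstein neighbourhood of uniform size. However, Yamamoto's quantitative version of Moser's construction~\cite{Yam} involves derivatives of the second fundamental form, which are not bounded on $\LL^\star_k$. We therefore apply Moser's argument only to $M$, to get a Darboux chart at each point. For $x\in L$, the imaginary plane of the chart at $x$ is a Lagrangian disk normal to $L$. Taylor's formula shows that these disks fibre a tube around $L$ and that $L'$ is a section. A Hamiltonian which is constant on each disk then slides $L'$ onto $L$. For the opposite comparison, a shear in the same chart gives a symplectic ball of uniform size with real part on $L$, and Lelong's inequality applies.

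Several ideas are borrowed. That a Lagrangian foliation transverse to $L$ behaves like the fibres of $T^*L$ is due to Weinstein~\cite{Wei}. Estimate~\eqref{eq:reach} is a form of Federer's condition of positive reach~\cite{Fed}, and local graphs of uniform size are a standard tool, as in Langer's work~\cite{Lan}. The argument with balls and Lelong's inequality is that of Barraud and Cornea~\cite{BC}; see also~\cite{BCS,KS}. Chass\'e and Leclercq~\cite[\S4.1]{CL}, following Joksimovi\'c and Seyfaddini, used it to bound Hausdorff distances from a fixed $L$, with constants depending on an atlas along $L$. The shear removes that dependence. Finally, the exactness argument for $\star=m(\rho)$ in Step~3 below is Chass\'e's~\cite{Cha24}.

\subsection*{Organization of the paper}
Section~\ref{s:prelim} contains the definitions, the three classical facts used for Theorems~\ref{thm:A} and~\ref{thm:B}, and the Taylor estimates. Section~\ref{s:metric} proves Theorem~\ref{thm:A}. Section~\ref{s:symp} deduces Theorem~\ref{thm:B} and extends both theorems to graphs of Hamiltonian diffeomorphisms. The local contractibility theorem of~\cite{Cha24} is a separate result, which we do not revisit.

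\section{Preliminaries}\label{s:prelim}

We fix the setting in Subsection~\ref{ss:def} and state the classical inputs in Subsection~\ref{ss:classical}. All of the Riemannian geometry is in Subsection~\ref{ss:charts}.

\subsection{Definitions and notation}\label{ss:def}

The symplectic manifold $(M^{2n},\omega)$ is connected, and is closed or convex at infinity. We fix a compatible almost complex structure $J$, convex at infinity, such that $g=\omega(\cdot,J\cdot)$ is complete. We also fix $k$ and a compact set $W_k\subseteq M$. Lagrangians are smooth, embedded, closed, and connected. We write $d_M$ for the distance in $M$, $B_r(x)$ for its open balls, $d_L$ for the intrinsic distance in $L$, and $\Diam(L)$ for the diameter in $d_L$.

\begin{defn}
A Lagrangian $L\subseteq\operatorname{Int}W_k$ belongs to $\LL_k$ if its second fundamental form has norm less than $k$ and
\begin{equation}\label{eq:tame}
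\inf_{x\neq y\in L}\frac{d_M(x,y)}{\min\{1,d_L(x,y)\}}>\frac1{k+1}.
\end{equation}
If $\omega=d\lambda$, then $\LL^e_k$ consists of those $L\in\LL_k$ for which $\lambda|_L$ is exact. For $\rho\geq0$, the space $\LL^{m(\rho)}_k$ consists of those $L\in\LL_k$ which satisfy $\omega=\rho\mu$ on $\pi_2(M,L)$, with $\mu$ the Maslov index, have minimal Maslov number at least $2$, and \emph{bound enough disks}. The last condition means that boundaries of classes in $\pi_2(M,L)$ span $H_1(L;\R)$.
\end{defn}

The Hofer distance $d_H(L,L')$ is the infimum of $\int_0^1(\max H_t-\min H_t)\,dt$ over the compactly supported Hamiltonians whose time-one map takes $L$ to $L'$. A \emph{polygon} with boundary on pairwise transverse Lagrangians is a map from a disk with finitely many boundary punctures. It sends each boundary component into one of the Lagrangians and converges at each puncture to an intersection point of two of them.

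\begin{defn}
Let $\FF$ be a family of Lagrangians satisfying $\star$. A pseudometric $d^\FF$ is \emph{of Chekanov type} if, given a compatible $J'$, a number $\varepsilon>0$, and two Lagrangians $L,L'$, one can choose $F_1,\dots,F_m\in\FF$ so that the following holds. Let $\widetilde L,\widetilde L',\widetilde F_1,\dots,\widetilde F_m$ be any pairwise transverse Hamiltonian perturbations of these submanifolds, small enough in the $C^0$ and Hofer senses. Then each point of $\widetilde L\cup\widetilde L'$ lies on a nonconstant $J'$-holomorphic polygon with boundary on them and area at most $d^\FF(L,L')+\varepsilon$.

Let $Z$ and $Z'$ be the closures of $\bigcup_{F\in\FF}F$ and $\bigcup_{F\in\FF'}F$. The metric $d=\max\{d^\FF,d^{\FF'}\}$ is \emph{admissible} if both pseudometrics are of Chekanov type, $Z\cap Z'$ is discrete, and $d\leq Cd_H$ for some constant $C$.
\end{defn}

Metrics may take the value $+\infty$. This is harmless, since $d$ and $\min\{d,1\}$ are uniformly equivalent. If $d$ is defined only on part of $\LL^\star_k$, as happens for $\gamma$ in the monotone case, we restrict to that part, and no proof changes.

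A constant is \emph{uniform} if it depends only on $(M,\omega,J)$, $W_k$, and $k$. The constants in $O(\cdot)$ are always uniform.

\subsection{Three classical facts}\label{ss:classical}

\paragraph{Darboux's theorem with parameters.}
For $y$ in a compact neighbourhood of $W_k$, there are symplectic embeddings $e_y$ into $M$ of a ball of uniform radius about $0$ in $(T_yM,\omega_y)$, such that $e_y(v)$ is smooth in $(y,v)$, $e_y(0)=y$, and $d_0e_y=\mathrm{id}$.

Indeed, apply Moser's argument to the segment of forms from $\omega_y$ to $\exp_y^*\omega$, using the radial primitive of their difference. The Moser vector field is smooth in $(y,v)$ and is $O(|v|^2)$. Its time-one map, followed by $\exp_y$, is $e_y$.

\paragraph{Lelong's inequality \cite[\S15]{Chi}.}
Consider a proper nonconstant holomorphic map from a connected Riemann surface without boundary to an open ball of radius $r$ in $\CC^n$. If it passes through the centre, its area is at least $\pi r^2$.

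\paragraph{Blaschke's theorem \cite[\S7.3]{BBI}.}
The nonempty closed subsets of a compact metric space form a compact space under $\delta_H$.

\subsection{Estimates in adapted charts}\label{ss:charts}

Let $L\in\LL_k$ and $x\in L$. An orthonormal basis of $T_xL$ identifies $(T_xM,T_xL)$ unitarily with $(\CC^n,\R^n)$. Then $e_x$ becomes a Darboux chart with $x=0$, which we call \emph{the chart at $x$}. In it we write $z=q+ip$, and $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are Euclidean.

These charts belong to a smooth family parametrized by the unitary frames over $W_k$, which form a compact set. Hence the following hold on a ball of uniform radius about $x$:
\begin{itemize}[itemsep=0pt]
\item $g_z=\langle\cdot,\cdot\rangle+O(|z|)$, and the Christoffel symbols are $O(1)$;
\item $d_M$ and the Euclidean distance agree up to a factor of $2$;
\item $e_y(v)=y+v+O(|y||v|)$, because the error is smooth and vanishes when $y=0$ and when $v=0$.
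\end{itemize}
All computations in the chart take place in this ball.

Let $L'\in\LL_k$, let $c$ be a unit-speed geodesic of $L'$, and let $V$ be a unit vector field along $c$, tangent to $L'$ and parallel for the induced metric. The ambient covariant derivative of $V$ is given by the second fundamental form, so it has norm at most $k$. Thus $\dot V=O(1)$ in the chart. This applies in particular to $V=\dot c$, whence
\begin{equation}\label{eq:taylor}
V(t)=V(0)+O(t),\qquad c(t)=c(0)+t\dot c(0)+O(t^2).
\end{equation}
By \eqref{eq:tame}, points $y,y'\in L'$ within a small uniform distance of $x$ are joined by a geodesic of $L'$ of length $O(|y-y'|)$. Taking $L'=L$ and $c(0)=0$, so that $\dot c(0)\in\R^n$, we get
\begin{equation}\label{eq:reach}
\im y=O(|y|^2)\qquad\text{for all such }y\in L.
\end{equation}

\begin{lem}\label{lem:diam}
For $L\in\LL_k$, the number $\Diam(L)$ has a uniform upper bound, and the diameter of $L$ in $d_M$ has a uniform positive lower bound.
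\end{lem}
\begin{proof}
By \eqref{eq:tame}, the points at integer times on a unit-speed minimizing geodesic of $L$ are $(k+1)^{-1}$-separated in the compact set $W_k$. This bounds its length. For the lower bound, \eqref{eq:taylor} gives $|c(t)|\geq t/2$ for a geodesic starting at $x$ and a small uniform $t$.
\end{proof}

For small $r>0$ and $y\in L$, define a box in the chart at $x$ and a Lagrangian disk in $M$ by
\[
Q_r=\{|q|<r,\ |p|<2r\},\qquad D_y=\{e_y(v)\mid v\in JT_yL,\ |v|_g<r\}.
\]
In the chart at $x$, the disk $D_x$ is exactly $\{q=0,\ |p|<r\}$.

\begin{lem}\label{lem:chart}
There is a uniform $r_0>0$ such that, for $0<r\leq r_0$, $L\in\LL_k$, and $x\in L$, the following hold in the chart at $x$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $L'\in\LL_k$ and $\delta:=\delta_H(L,L')\leq r/5$, then
\[
L'\cap Q_r=\{q+i\nabla S(q)\mid |q|<r\}
\]
for a smooth function $S$ such that $\nabla S$ is $1$-Lipschitz and $|\nabla S(0)|\leq4\delta$.
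\item If $y\in L$, $d_M(x,y)\leq4r$, and $z\in D_y$, then $|\re z-y|\leq\frac12|y|$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $V$ be a unit tangent vector to $L'$ at a point of $Q_r$. By \eqref{eq:taylor}, the geodesic of $L'$ in the direction $V$ is at $\sqrt r\,V+O(r)$ at time $\sqrt r$. This point is within $\delta$ of $L$, so $L$ also contains a point of the form $\sqrt r\,V+O(r)$. By \eqref{eq:reach}, the latter has imaginary part $O(r)$. Therefore
\[
\im V=O(\sqrt r).
\]
Joining two points $y,y'\in L'\cap Q_r$ by a short geodesic and using \eqref{eq:taylor} again, we get $\im(y'-y)=O(\sqrt r\,|y'-y|)$. So if $r_0$ is small, every tangent vector and every chord of $L'\cap Q_r$ satisfies $|\im|\leq|\re|$. In particular, $\re\colon L'\cap Q_r\to\{|q|<r\}$ is an injective local diffeomorphism.

Now $L'$ contains a point of norm at most $2\delta$, which lies in $Q_r$. The chords from that point give
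\[
|p|\leq|q|+4\delta\leq\tfrac95r\qquad\text{on }L'\cap Q_r.
\]
As $L'$ is compact, the image of $\re$ is thus closed in $\{|q|<r\}$. It is also open and nonempty. Hence $L'\cap Q_r$ is the graph over $\{|q|<r\}$ of a smooth $1$-Lipschitz map, of norm at most $4\delta$ at $0$. This map is a gradient because $L'$ is Lagrangian.

(ii) Write $z=e_y(v)$, with $v\in JT_yL=(T_yL)^\perp$ and $|v|=O(r)$. Transport a unit vector $V\in\R^n=T_xL$ along a short geodesic of $L$ to $V'\in T_yL$. Then $V'=V+O(|y|)$ by \eqref{eq:taylor}, so
\[
0=g_y(V',v)=\langle V,v\rangle+O(r|y|).
\]
Since $V$ is arbitrary, $\re v=O(r|y|)$. We also have $z=y+v+O(r|y|)$, and $\im y=O(r|y|)$ by \eqref{eq:reach}. Thus $\re z-y=O(r|y|)$, which proves the claim if $r_0$ is small.
\end{proof}

\section{Metric properties of the bounded spaces}\label{s:metric}

We bound $d_H$ from above in Subsection~\ref{ss:upper} and $d$ from below in Subsection~\ref{ss:lower}. The two bounds give Theorem~\ref{thm:A} in Subsection~\ref{ss:compact}.

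\subsection{A uniform bound on the Hofer distance}\label{ss:upper}

\begin{prop}\label{prop:upper}
Let $L,L'\in\LL^\star_k$ satisfy $\delta:=\delta_H(L,L')\leq r_0/20$. Then $L$ and $L'$ are Hamiltonian isotopic, and $d_H(L,L')\leq6\Diam(L)\,\delta$.
\end{prop}
\begin{proof}
Take $r=r_0$. Norms at points of $D_x$ are always measured in the chart at $x$.

\medskip\noindent\emph{Step 1: the disks $D_x$ fibre a neighbourhood of $L$, and $L'$ is a section.}
Consider the map $E(y,v)=e_y(v)$ on the open disk bundle of radius $r$ in $JTL$. If $z\in D_x\cap D_y$, then $d_M(x,y)\leq4r$ and $\re z=0$ in the chart at $x$. Lemma~\ref{lem:chart}(ii) gives $|y|\leq\frac12|y|$, that is, $y=x$. So $E$ is injective.

Next, take a path $(y(\tau),v(\tau))$ in the bundle with $y(0)=x$, and let $z(\tau)$ be its image. Both $y$ and $\re z$ vanish at $\tau=0$, so Lemma~\ref{lem:chart}(ii) gives $|\re\dot z(0)-\dot y(0)|\leq\frac12|\dot y(0)|$. A vector in the kernel of $dE$ is therefore tangent to a fibre, and so it is zero because $e_x$ is an embedding.

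Thus $E$ is a diffeomorphism onto an open set $U\subseteq M$. Let $\pi\colon U\to L$ be the projection, whose fibres are the disks $D_x$. The last inequality now reads
\begin{equation}\label{eq:dpi}
|\re\xi-d\pi(\xi)|\leq\tfrac12|d\pi(\xi)|\qquad\text{for }\xi\in T_zM,\ z\in D_x.
\end{equation}
In particular, $|d\pi(\xi)|\leq2|\xi|$.

By Lemma~\ref{lem:chart}(i), $L'$ meets each $D_x$ transversely in a single point $s(x)$, and $|s(x)|\leq4\delta$. Hence $\pi\colon L'\cap U\to L$ is a diffeomorphism with inverse $s$. The open subset $L'\cap U$ of $L'$ is then compact, so it is all of $L'$.

\medskip\noindent\emph{Step 2: a primitive of $\omega$ whose zero set is $L$.}
Define $h_t\colon U\to U$ by $h_t(e_y(v))=e_y(tv)$, and set
\[
\alpha_z(\xi)=\int_0^1\omega\big(\partial_th_t(z),dh_t(\xi)\big)\,dt.
\]
The homotopy formula gives $d\alpha=h_1^*\omega-h_0^*\omega=\omega$. At $z=ip\in D_x$, we have $\partial_th_t(z)=ip$, so the integrand is $-\langle p,\re dh_t(\xi)\rangle$. Since $\pi\circ h_t=\pi$, applying \eqref{eq:dpi} to $dh_t(\xi)$ yields
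\begin{equation}\label{eq:alpha}
\big|\alpha_z(\xi)+\langle p,d\pi(\xi)\rangle\big|\leq\tfrac12|p|\,|d\pi(\xi)|.
\end{equation}
This has three consequences:
\begin{itemize}[itemsep=0pt]
\item $\alpha$ vanishes on vectors tangent to the fibres;
\item $\alpha_z=0$ if and only if $z\in L$ (if $p\neq0$, take $\xi$ with $d\pi(\xi)=p$);
\item the $1$-form $\sigma=s^*\alpha$ on $L$ satisfies $|\sigma|\leq\frac32\cdot4\delta=6\delta$.
\end{itemize}

\noindent\emph{Step 3: $\sigma$ is exact.}
It is closed because $L'$ is Lagrangian. For a loop $c$ in $L$, the cylinder $\Sigma_c(t,\theta)=h_t(s(c(\theta)))$ runs from $c$ to $s\circ c$, and Stokes' theorem gives $\omega(\Sigma_c)=\int_c\sigma$.

If $\star=e$, this area equals $\int_{s\circ c}\lambda-\int_c\lambda=0$.

If $\star=m(\rho)$, it is enough to treat loops $c$ bounding a disk $u$ in $M$, as these span $H_1(L;\R)$. Gluing $\Sigma_c$ to $u$ gives a disk $u'$ with boundary on $L'$. The Lagrangian planes $\ker d\pi$ along $\Sigma_c$ are transverse to $TL$ at one end and to $TL'$ at the other. Pointwise transverse loops of Lagrangian planes have the same Maslov index, so $\mu(u')=\mu(u)$. Hence $\int_c\sigma=\omega(u')-\omega(u)=\rho\mu(u')-\rho\mu(u)=0$.

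\medskip\noindent\emph{Step 4: the isotopy.}
Write $\sigma=df$ with $\min f=0$, so that $\max f\leq6\Diam(L)\,\delta$. Let $H=f\circ\pi$, and let $\varphi_t$ be the flow of the vector field $X$ given by $\iota_X\omega=-dH$. Since $H$ is constant on the Lagrangian fibres, $X$ is tangent to them. Moreover, $|X|=|dH|\leq12\delta$. The trajectory of $s(x)$ therefore exists up to time $1$ and stays in the part of $D_x$ where $|p|\leq16\delta\leq\frac45r$.

As $\alpha(X)=0$, Cartan's formula gives $\mathcal L_X\alpha=-dH$. The flow preserves $H$, so near $L'$
\[
\varphi_1^*\alpha=\alpha-dH.
\]
At the point $s(x)$, the right-hand side vanishes on $TD_x$. It also vanishes on $TL'$, because $s^*(\alpha-dH)=\sigma-df=0$. These two spaces span $T_{s(x)}M$. Hence $\varphi_1(s(x))\in D_x$ is a zero of $\alpha$, and it equals $x$ by Step~2. Thus $\varphi_1(L')=L$.

Finally, multiply $H$ by a compactly supported function $U\to[0,1]$ which equals $1$ near these trajectories. The resulting Hamiltonian on $M$ still takes $L'$ to $L$, and its values lie in $[0,\max f]$.
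\end{proof}

\subsection{A uniform lower bound on admissible metrics}\label{ss:lower}

Fix an admissible metric $d=\max\{d^\FF,d^{\FF'}\}$, with its closed sets $Z$ and $Z'$.

\begin{prop}\label{prop:lower}
Let $L,L'\in\LL^\star_k$, $x\in L$, and $0<r\leq r_0$. If $B_{6r}(x)$ is disjoint from $L'$ and from at least one of $Z$ and $Z'$, then $d(L,L')\geq\pi r^2/8$.
\end{prop}
\begin{proof}
Say that $B_{6r}(x)$ misses $Z$. Lemma~\ref{lem:chart}(i), applied to the pair $(L,L)$, presents $L\cap Q_r$ as the graph of a gradient with $|\nabla S(q)|\leq|q|$. The symplectic shear
\[
\beta(q+ip)=q+i\big(p+\nabla S(q)\big)
\]
embeds the closed ball $B=\{|z|\leq r/2\}$ into $Q_r\subseteq B_{6r}(x)$. It sends $0$ to $x$, and the preimage of $L$ is $B\cap\R^n$.

Choose a compatible $J'$ equal to $\beta_*i$ on $\beta(B)$ and to $J$ outside a compact set. Given $\varepsilon>0$, take $F_1,\dots,F_m\in\FF$ as in the definition of Chekanov type. Keep $L$ fixed, and achieve transversality by perturbing $L'$ and the $F_j$ so little that they still miss $\beta(B)$. We get a nonconstant $J'$-holomorphic polygon $u$ through $x$ with $\omega(u)\leq d(L,L')+\varepsilon$.

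The corners of $u$ lie outside $\beta(B)$. So, on a component of $u^{-1}(\beta(\operatorname{Int}B))$ containing a preimage of $x$, the map $\beta^{-1}\circ u$ is a proper nonconstant holomorphic curve in $\operatorname{Int}B$. It passes through $0$, and its boundary lies on $\R^n$. If that boundary is nonempty, double the curve by Schwarz reflection. In either case, Lelong's inequality gives $2\omega(u)\geq\pi(r/2)^2$. Now let $\varepsilon\to0$.
\end{proof}

\begin{cor}\label{cor:lower}
If $L_j,L'_j\in\LL^\star_k$ and $d(L_j,L'_j)\to0$, then $\delta_H(L_j,L'_j)\to0$.
\end{cor}
\begin{proof}
Otherwise, by Blaschke's theorem, we may pass to a subsequence along which $L_j$ and $L'_j$ Hausdorff-converge to distinct compact sets $N$ and $N'$. Say that $N\not\subseteq N'$.

The set $N$ is connected, being a limit of connected compact sets, and it is not a point by Lemma~\ref{lem:diam}. So $N$ has no isolated points, and its nonempty open subset $N\setminus N'$ cannot lie in the discrete set $Z\cap Z'$. Pick $x\in N\setminus N'$ with, say, $x\notin Z$.

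Choose $r\in(0,r_0]$ such that $B_{8r}(x)$ misses $N'\cup Z$, and points $x_j\in L_j$ tending to $x$. For large $j$, the ball $B_{6r}(x_j)$ misses $L'_j\cup Z$. Proposition~\ref{prop:lower} gives $d(L_j,L'_j)\geq\pi r^2/8$, a contradiction.
\end{proof}

\subsection{Completions and compactness}\label{ss:compact}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The identity map $(\LL^\star_k,\delta_H)\to(\LL^\star_k,d)$ is uniformly continuous by Proposition~\ref{prop:upper}, Lemma~\ref{lem:diam}, and the inequality $d\leq Cd_H$. Its inverse is uniformly continuous by Corollary~\ref{cor:lower}. It is therefore a homeomorphism, and it extends to a homeomorphism of the completions. By Blaschke's theorem, the $\delta_H$-completion is the closure of $\LL^\star_k$ in the compact space of nonempty closed subsets of $W_k$.
\end{proof}

\begin{rem}
For $d_H$, $\gamma$, and $\gamma_{\mathrm{ext}}$, the families $\FF$ and $\FF'$ are empty. Proposition~\ref{prop:lower} then applies with $r=\delta_H(L,L')/6$ at a point realizing the Hausdorff distance. For all $L,L'\in\LL^\star_k$ with $\delta_H(L,L')\leq r_0/20$, we obtain
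\[
\frac{\pi}{288}\,\delta_H(L,L')^2\leq d(L,L')\leq6C\Diam(L)\,\delta_H(L,L').
\]
\end{rem}

\section{Symplectic properties of the bounded spaces}\label{s:symp}

We deduce Theorem~\ref{thm:B} in Subsection~\ref{ss:classes}. Subsection~\ref{ss:graphs} treats a third class of Lagrangians considered in~\cite{Cha24}.

\subsection{Hamiltonian isotopy classes}\label{ss:classes}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Blaschke's theorem, $\LL^\star_k$ is a finite union of sets of $\delta_H$-diameter at most $r_0/20$. By Proposition~\ref{prop:upper}, each lies in a single Hamiltonian isotopy class. By Corollary~\ref{cor:lower}, there is $A>0$ such that $d(L,L')<A$ implies $\delta_H(L,L')\leq r_0/20$, and Proposition~\ref{prop:upper} applies again.
\end{proof}

\subsection{Graphs of Hamiltonian diffeomorphisms}\label{ss:graphs}

Let $(P,\omega_P)$ be closed and monotone, and let $M=P\times P$ carry the form $-\omega_P\oplus\omega_P$. Let $\LL^\Gamma_k\subseteq\LL_k$ consist of the graphs of Hamiltonian diffeomorphisms of $P$. These need not bound enough disks. Here, and only here, we use Floer's theorem~\cite{Flo}: every Hamiltonian isotopy $\{\psi_t\}_{t\in[0,1]}$ of such a $P$ has an orbit $t\mapsto\psi_t(b)$ which is a contractible loop. This use of a contractible orbit is familiar from work on the flux conjectures; see~\cite{LMP} and, more recently,~\cite{BCC}.

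\begin{prop}
Theorems~\ref{thm:A} and~\ref{thm:B} also hold for $\LL^\Gamma_k$.
\end{prop}
\begin{proof}
The condition $\star$ entered only in Step~3 of Proposition~\ref{prop:upper}. It thus suffices to show that $\sigma$ is exact when $\delta$ is below a possibly smaller uniform threshold.

Write $L=\graph\varphi$ and $L'=\graph(\varphi\psi_1)$, where $\{\psi_t\}$ is a Hamiltonian isotopy, and take $b$ as in Floer's theorem. Then $x_0=(b,\varphi(b))$ lies in $L\cap L'$, so $s(x_0)=x_0$. Let $c$ be a loop in $L$ based at $x_0$. The symplectomorphism $\mathrm{id}\times\varphi^{-1}$ takes $\Sigma_c$ to a cylinder running from a loop in the diagonal to a loop $(\kappa,\psi_1\circ\kappa)$, with $\kappa(0)=b$. Continue it by $(t,\theta)\mapsto(\kappa(\theta),\psi_{1-t}(\kappa(\theta)))$, which has zero area because the isotopy is Hamiltonian.

Both ends of the resulting cylinder lie in the diagonal. Its two components therefore glue to a torus in $P$ of area $\int_c\sigma$. The circle $\theta=0$ of this torus traces the orbit of $b$, so it bounds a disk. Cutting along that circle and capping both sides with the disk gives a sphere of the same area. Hence the periods of $\sigma$ lie in $\omega_P(\pi_2(P))$, which is discrete by monotonicity.

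Now $\pi_1(L,x_0)$ is generated by loops of length at most $2\Diam(L)+1$: cut any loop into arcs of length at most $1$ and join their ends to $x_0$ by minimizing geodesics. On these generators, the periods of $\sigma$ are $O(\delta)$ by Step~2 and Lemma~\ref{lem:diam}. They therefore vanish once $\delta$ is below a uniform threshold.
\end{proof}

\begin{rem}
A corollary in~\cite{Cha24} also concerns the distance on $\LL^\Gamma_k$ given by Hofer's norm on $\operatorname{Ham}(P)$. That distance is not among the metrics of the main theorem, and we make no claim about it.
\end{rem}

\end{document}
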